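\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pair}[2]{\langle #1,#2^\vee\rangle}

\title[A uniform proof of integral generation]{A short uniform proof of integral generation for Steinberg modules of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

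\begin{document}

\begin{abstract}
We give a short proof, the same for all root systems, that integral apartment classes span the Steinberg module of a Chevalley group over the fraction field of a Euclidean domain. This is a theorem of T\'oth and, in types $G_2$, $F_4$ and $E_8$, of Gentili. It implies that Chevalley groups over Euclidean number rings have no rational cohomology in their virtual cohomological dimension. The key observation is that the translates of the standard apartment class under an Iwahori subgroup at a small prime span a module that is stable under the affine Weyl group.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Church, Farb and Putman \cite{CFP14} predicts that $\mathrm{SL}_n(\Z)$ has no rational cohomology in the top $n-1$ degrees allowed by its virtual cohomological dimension. Br\"uck, Santos Rego and Sroka raised the same problem for other groups. In this article, $\G$ always stands for a semisimple Chevalley--Demazure group scheme whose root system is irreducible.

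\begin{question}[{\cite[Question 1.2]{BSS24}}]
For a Euclidean ring of integers $\cO$ in a number field, does $H^{\vcd(\G(\cO))-i}(\G(\cO);\Q)$ vanish whenever $i<\rk(\G)$?
\end{question}

Deng has announced positive answers for $\mathrm{SL}_n(\Z)$ and $\mathrm{Sp}_{2n}(\Z)$ \cite{Den26a,Den26b}. The case $i=0$ is known in full. It is due to Lee and Szczarba \cite{LS76} for $\mathrm{SL}_n$, to Br\"uck, Patzt and Sroka \cite[Chapter 5]{Sro21} for $\mathrm{Sp}_{2n}(\Z)$, to Br\"uck, Santos Rego and Sroka \cite{BSS24} for all types other than $G_2$, $F_4$ and $E_8$, and to Gentili \cite{Gen26} for these three. Our purpose is to give a simpler proof of this result.

\begin{theorem}\label{thm:vanishing}
If the ring of integers $\cO$ of a number field is Euclidean, then
\[
H^{\vcd(\G(\cO))}(\G(\cO);\Q)=0.
\]
\end{theorem}

As in \cite{BSS24}, Borel--Serre duality reduces this in a few lines to the following statement about the Steinberg module $\St$ and its standard apartment class $[\Sigma]$; see Section~\ref{sec:arithmetic}.

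\begin{theorem}\label{thm:generation}
For every Euclidean domain $O$ with fraction field $K$, the integral apartment classes $\gamma[\Sigma]$, $\gamma\in\G(O)$, generate the Steinberg module of $\G(K)$ as an abelian group.
\end{theorem}

Ash and Rudolph \cite{AR79} proved Theorem~\ref{thm:generation} for $\mathrm{SL}_n$, and Gunnells \cite{Gun00} for $\mathrm{Sp}_{2n}$. T\'oth \cite{Tot05} proved it for all groups having a maximal parabolic subgroup with abelian unipotent radical. He removes the primes from the denominators of a unipotent element one at a time, by induction on the rank and computations with the commutator formula. Gentili \cite{Gen26} extended these computations to $G_2$, $F_4$ and $E_8$, by means of a detailed case analysis and T\'oth's result for $A_1$, $C_3$ and $E_7$.

We keep three of T\'oth's ingredients: the relations of Lemma~\ref{lem:relations}, the notion of a small prime, and the plan of handling one small prime $p$ at a time. What changes is the treatment of that one prime, which takes up most of the earlier proofs. We never try to improve the denominators of a given element. Instead we show that the span of the translates of $[\Sigma]$ under the Iwahori congruence subgroup of level $p$ is stable under each simple reflection of the affine Weyl group. This takes one application of the three-term relation (Lemma~\ref{lem:key}), and it forces the span to be stable under the whole group with $p$ inverted. The argument has no induction on the rank, no commutator computations and no distinction between types, and it assumes no result of \cite{Tot05} or \cite{Gen26}.

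Lemma~\ref{lem:key} is an affine analogue of the calculation by which Steinberg \cite{Ste57} showed that the unipotent translates of $[\Sigma]$ span a representation of a finite Chevalley group. The structure of Iwahori subgroups on which it rests goes back to Iwahori and Matsumoto \cite{IM65}; we prove what we need. Section~\ref{sec:local} deals with a single prime, and Section~\ref{sec:global} deduces Theorem~\ref{thm:generation}.

\section{Background}

\subsection{Chevalley groups}

Fix a split maximal torus $T$ of $\G$, with root system $\Phi$ and Weyl group $W$. Choose a basis $\Delta$ of $\Phi$ and let $\theta$ be the highest root. Let $U^+$ and $U^-$ be the unipotent subgroups belonging to the positive and the negative roots, and put $B=TU^+=U^+T$.

Each $\alpha\in\Phi$ comes with a homomorphism $\mathrm{SL}_2\to\G$. We write $x_\alpha(t)$, $x_{-\alpha}(t)$, $w_\alpha(t)$ and $h_\alpha(t)$ for the images of
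\[
\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
\begin{pmatrix}0&t\\-t^{-1}&0\end{pmatrix},\quad
\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix},
\]
where $t$ is a unit in the last two. The element $h_\alpha(t)$ lies in $T$, and
\[
w_\alpha(t)=x_\alpha(t)\,x_{-\alpha}(-t^{-1})\,x_\alpha(t)=h_\alpha(t)\,w_\alpha(1)
\]
normalizes $T$, represents the reflection $s_\alpha\in W$, and satisfies $w_\alpha(t)^4=1$. We use three textbook facts.

\begin{enumerate}[label=\textbf{(C\arabic*)}, ref=(C\arabic*)]
\item\label{C:conj} For $\alpha,\beta\in\Phi$, with a sign depending only on $\alpha$ and $\beta$,
\begin{align*}
w_\alpha(t)\,x_\beta(u)\,w_\alpha(t)^{-1}&=x_{s_\alpha\beta}\bigl(\pm t^{-\pair{\beta}{\alpha}}u\bigr),\\
h_\alpha(t)\,x_\beta(u)\,h_\alpha(t)^{-1}&=x_{\beta}\bigl(t^{\pair{\beta}{\alpha}}u\bigr).
\end{align*}
See \cite[Chapter 3]{Ste16}.

\item\label{C:cell} Multiplying the root subgroups of one sign, in any fixed order, gives an isomorphism of schemes from their product onto $U^\pm$. The multiplication maps $U^-\times T\times U^+\to\G$ and $U^+\times T\times U^-\to\G$ are open immersions. See \cite[II.1.7 and II.1.9]{Jan03}.

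\item\label{C:gen} For simply connected $\G$ and a Euclidean domain $R$, the subgroups $x_\alpha(R)$, $\alpha\in\Phi$, generate $\G(R)$. See \cite[Chapter 8]{Ste16}.
\end{enumerate}

\subsection{Tits buildings and Steinberg modules}

Let $K$ be a field. The Tits building of $\G(K)$ is a simplicial complex of dimension $\rk(\G)-1$ on which $\G(K)$ acts from the left. Its group of top-dimensional chains is the permutation module $\Z[\G(K)/B(K)]$. The \emph{Steinberg module} $\St$ is its top reduced homology group, and hence a submodule of this permutation module. It contains the \emph{standard apartment class}
\[
[\Sigma]\coloneqq\sum_{w\in W}(-1)^{\ell(w)}\,wB(K).
\]
For a subgroup $H\leq\G(K)$, let $M(H)\subseteq\St$ be the $\Z$-span of the classes $h[\Sigma]$ with $h\in H$. In this notation, Theorem~\ref{thm:generation} reads $M(\G(O))=\St$.

\begin{theorem}[{Solomon--Tits \cite{Sol69}, \cite[Theorem 4.73]{AB08}}]\label{thm:ST}
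$M(\G(K))=\St$.
\end{theorem}

The next relations appear in \cite[Theorem 2]{Tot05}. We only need to know that they hold, which is quickly checked.

\begin{lemma}\label{lem:relations}
For all $\alpha\in\Phi$ and $t\in K^\times$,
\[
w_\alpha(t)[\Sigma]=-[\Sigma]
\qquad\text{and}\qquad
x_\alpha(t)[\Sigma]+x_{-\alpha}(t^{-1})[\Sigma]=[\Sigma].
\]
\end{lemma}

\begin{proof}
The first identity is clear from the definition. Let $\tau$ be the part of the sum $[\Sigma]$ taken over those $w$ with $w^{-1}\alpha>0$. The chain $\tau'\coloneqq w_\alpha(t)\tau$ does not depend on $t$, and $[\Sigma]=\tau-\tau'$. The group $x_\alpha(K)$ fixes every chamber of $\tau$, so $x_{-\alpha}(K)$ fixes $\tau'$. Applying both sides of $x_\alpha(t)w_\alpha(-t)=x_{-\alpha}(t^{-1})x_\alpha(-t)$ to $\tau$ gives $x_\alpha(t)\tau'=x_{-\alpha}(t^{-1})\tau$. Hence
\[
x_\alpha(t)[\Sigma]+x_{-\alpha}(t^{-1})[\Sigma]
=\bigl(\tau-x_\alpha(t)\tau'\bigr)+\bigl(x_{-\alpha}(t^{-1})\tau-\tau'\bigr)=[\Sigma].\qedhere
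\]
\end{proof}

\subsection{Arithmetic groups}\label{sec:arithmetic}

Now take $K$ to be a number field and $\cO$ its ring of integers. Let $\chi\colon\G(\cO)\to\{\pm1\}$ record whether an element preserves the orientation of the symmetric space of $\G(K\otimes_\Q\mathbb{R})$, and let $\Q_\chi$ be the corresponding one-dimensional representation. We need the top-degree case of Borel--Serre duality; see \cite[Section 2]{PS22} for a discussion of the role of orientations and of torsion.

\begin{theorem}[{Borel--Serre \cite[\S11.4]{BS73}}]\label{thm:BS}
The space $H^{\vcd(\G(\cO))}(\G(\cO);\Q)$ is isomorphic to the space of coinvariants $(\Q_\chi\otimes_\Z\St)_{\G(\cO)}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}, assuming Theorem~\ref{thm:generation}]
We argue as in \cite{BSS24}. By Theorem~\ref{thm:generation}, the coinvariants in Theorem~\ref{thm:BS} are spanned by the image of $1\otimes[\Sigma]$. Pick a root $\alpha$. As a product of root elements, $w_\alpha(1)\in\G(\cO)$ lies in the identity component of $\G(K\otimes_\Q\mathbb{R})$, so $\chi(w_\alpha(1))=1$. By Lemma~\ref{lem:relations} it sends $1\otimes[\Sigma]$ to its negative. The image of $1\otimes[\Sigma]$ is therefore zero.
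\end{proof}

\section{Proof of Theorem~\ref{thm:generation}}

The central isogeny $\G^{\mathrm{sc}}\to\G$ from the simply connected group identifies the two buildings equivariantly \cite[Proposition 5.4]{Tit74}, matches the standard apartment classes, and maps $\G^{\mathrm{sc}}(O)$ into $\G(O)$. So we assume from now on that $\G$ is simply connected.

\subsection{The local statement}\label{sec:local}

\begin{definition}
A nonzero nonunit $p$ of a domain $R$ is a \emph{small prime} if every element of $R$ is congruent modulo $p$ to an element of $R^\times\cup\{0\}$.
\end{definition}

In that case $R/pR$ is a field, so $p$ is indeed prime. Small primes are the universal side divisors of Motzkin \cite{Mot49}. The following lemma is classical \cite{Mot49,Sam71}.

\begin{lemma}\label{lem:euclid}
Let $R$ be a ring between a Euclidean domain $O$ and its fraction field $K$. Then $R$ is Euclidean, and $R$ has a small prime unless $R=K$.
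\end{lemma}

\begin{proof}
If $a/b\in R$ with $a,b\in O$ coprime, then $1/b\in R$ by B\'ezout's identity. So every element of $R$ has an associate in $O$. Given a Euclidean function $d$ on $O$, put
\[
d'(y)\coloneqq\min\{d(vy): v\in R^\times,\ vy\in O\}\qquad(0\neq y\in R).
\]
For $x,y\in R$ with $y\neq0$, choose $u,v\in R^\times$ with $ux,vy\in O$ and $d(vy)=d'(y)$, and divide with remainder in $O$ to get $ux=qvy+r$. Then $x\equiv u^{-1}r \pmod{yR}$, and either $r=0$ or $d'(u^{-1}r)\leq d(r)<d'(y)$. Thus $R$ is Euclidean. If $R\neq K$, take a nonzero nonunit $p$ with $d'(p)$ minimal. Every remainder modulo $p$ is then zero or a unit.
\end{proof}

Here is the statement for one prime.

\begin{proposition}\label{prop:local}
Let $R$ be a Euclidean domain with fraction field $K$, and let $p$ be a small prime of $R$. Then $M(\G(R[p^{-1}]))=M(\G(R))$.
\end{proposition}

Let $A\subseteq K$ be the localization of $R$ at the maximal ideal $pR$, with residue field $k=A/pA=R/pR$. Define
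\[
J\coloneqq\{g\in\G(A): (g\bmod p)\in B(k)\},
\qquad
I\coloneqq J\cap\G(R[p^{-1}]).
\]
Since $A\cap R[p^{-1}]=R$ and $\G$ is affine, we have $I\subseteq\G(R)$. For $\beta\in\Phi$ put
\[
c_\beta\coloneqq\begin{cases}1&\text{if }\beta>0,\\ p&\text{if }\beta<0.\end{cases}
\]
Then $c_\beta c_{-\beta}=p$, and the Iwahori subgroup $J$ contains $T(A)$ and all the groups $x_\beta(c_\beta A)$. For $\alpha\in\Delta\cup\{-\theta\}$ put
\[
n_\alpha\coloneqq w_\alpha(c_\alpha)\in\G(R[p^{-1}]).
\]
These elements represent the simple reflections of the affine Weyl group, although we shall not use any theory of that group.

\begin{lemma}\label{lem:iwahori}
Let $\alpha\in\Delta\cup\{-\theta\}$. Let $J_\alpha\leq J$ be generated by $T(A)$, by $x_\alpha(pc_\alpha A)$, and by the groups $x_\beta(c_\beta A)$ with $\beta\neq\alpha$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:factor} $J=J_\alpha\cdot x_\alpha(c_\alpha A)$;
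\item\label{it:normal} $n_\alpha J_\alpha n_\alpha^{-1}=J_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:factor} Let $\Omega$ be the open subscheme $U^-TU^+$ if $\alpha>0$, and $U^+TU^-$ if $\alpha<0$. An element $g\in J$ reduces to a point of $B(k)\subseteq\Omega(k)$. Since $A$ is local and $\Omega$ is open, $g\in\Omega(A)$. By \ref{C:cell}, we can therefore write $g$ as a product of an element of $T(A)$ and one factor $x_\beta(t_\beta)$, $t_\beta\in A$, for each root $\beta$, with $x_\alpha(t_\alpha)$ in the last position. These coordinates on $\Omega$ are unique over $k$, and those at negative roots vanish on $B(k)$. Hence $t_\beta\in c_\beta A$ for all $\beta$, as required.

\ref{it:normal} We claim that
\begin{equation}\label{eq:c}
c_{s_\alpha\beta}=c_\alpha^{-\pair{\beta}{\alpha}}\,c_\beta
\qquad\text{for all roots }\beta\neq\pm\alpha.
\end{equation}
As $c_{-\beta}=p/c_\beta$, we may assume $\beta>0$. If $\alpha\in\Delta$, then $s_\alpha\beta>0$ and both sides equal $1$. If $\alpha=-\theta$, then $m\coloneqq\pair{\beta}{\theta}$ is $0$ or $1$ \cite[VI, \S1.8, Proposition 25]{Bou02}. The root $s_\alpha\beta=\beta-m\theta$ is positive for $m=0$ and negative for $m=1$, so both sides equal $p^m$.

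By \ref{C:conj} and \eqref{eq:c}, conjugation by $n_\alpha$ permutes the groups $x_\beta(c_\beta A)$ with $\beta\neq\pm\alpha$. By \ref{C:conj} again, it exchanges $x_\alpha(pc_\alpha A)$ and $x_{-\alpha}(pc_\alpha^{-1}A)=x_{-\alpha}(c_{-\alpha}A)$. On $T(K)$ it agrees with conjugation by $w_\alpha(1)$, so it preserves $T(A)$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
For every $\alpha\in\Delta\cup\{-\theta\}$ we have $n_\alpha M(I)=M(I)$.
\end{lemma}

\begin{proof}
Write $n=n_\alpha$ and $c=c_\alpha$. Since $n^4=1$, it is enough to show that $ng[\Sigma]\in M(I)$ for each $g\in I$. By Lemma~\ref{lem:iwahori}\ref{it:factor}, we have $g\in J_\alpha\,x_\alpha(ct)$ for some $t\in A$. Because $p$ is small, $t\equiv\varepsilon\pmod{pA}$ for some $\varepsilon\in R^\times\cup\{0\}$. As $x_\alpha(c(t-\varepsilon))\in J_\alpha$, we get
\[
g=j\,x_\alpha(c\varepsilon)\qquad\text{with } j\in J_\alpha.
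\]
This equation shows that $j\in\G(R)$. So $j'\coloneqq njn^{-1}$ lies in $\G(R[p^{-1}])$, and it lies in $J$ by Lemma~\ref{lem:iwahori}\ref{it:normal}. That is, $j'\in I$. Using \ref{C:conj} and $n[\Sigma]=-[\Sigma]$, we find
\[
ng[\Sigma]=j'\,n\,x_\alpha(c\varepsilon)[\Sigma]=-j'\,x_{-\alpha}(\pm c^{-1}\varepsilon)[\Sigma].
\]
If $\varepsilon=0$, this is $-j'[\Sigma]\in M(I)$. Otherwise $\varepsilon\in R^\times$, and Lemma~\ref{lem:relations} gives
\[
ng[\Sigma]=j'\,x_\alpha(\pm c\varepsilon^{-1})[\Sigma]-j'[\Sigma].
\]
Both terms lie in $M(I)$, because $x_\alpha(\pm c\varepsilon^{-1})\in x_\alpha(cR)\subseteq I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Consider the group
\[
H\coloneqq\{g\in\G(K): gM(I)=M(I)\}.
\]
It contains $I$ and, by Lemma~\ref{lem:key}, every $n_\alpha$. In particular it contains $x_\alpha(R)$ and $w_\alpha(1)$ for $\alpha\in\Delta$. Every root is $W$-conjugate to a simple root, so \ref{C:conj} gives $x_\beta(R)\subseteq H$ for all $\beta\in\Phi$. Consequently $H$ contains $w_{-\theta}(1)$, and hence also $h_{-\theta}(p)=n_{-\theta}\,w_{-\theta}(1)^{-1}$.

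Conjugating $x_\beta(R)$ by the powers of $h_{-\theta}(p)$ shows that $x_\beta(R[p^{-1}])\subseteq H$ for every root $\beta$ not orthogonal to $\theta$. Since $\Phi$ is irreducible, each $W$-orbit of roots spans the ambient space and so contains such a root. Thus $x_\beta(R[p^{-1}])\subseteq H$ for all $\beta\in\Phi$. The ring $R[p^{-1}]$ is Euclidean by Lemma~\ref{lem:euclid}, so \ref{C:gen} yields $\G(R[p^{-1}])\subseteq H$. As $[\Sigma]\in M(I)$, we conclude that
\[
M(\G(R[p^{-1}]))\subseteq M(I)\subseteq M(\G(R)).
\]
The reverse inclusion is trivial.
\end{proof}

\subsection{The global statement}\label{sec:global}

For $O=\Z$, it only remains to apply Proposition~\ref{prop:local} to $2,3,5,\dots$ in turn, since each prime becomes small once its predecessors are inverted. The general case is hardly longer.

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
Consider the rings $R$ with $O\subseteq R\subseteq K$ and $M(\G(R))=M(\G(O))$. One of them is $O$. The union of a nonempty chain $(R_i)$ of such rings is another, because $\G$ is of finite type over $\Z$ and so $\G(\bigcup_i R_i)=\bigcup_i\G(R_i)$. By Zorn's lemma there is a maximal one, say $R$.

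Suppose that $R\neq K$. By Lemma~\ref{lem:euclid}, $R$ is Euclidean and has a small prime $p$. By Proposition~\ref{prop:local}, the strictly larger ring $R[p^{-1}]$ also belongs to our family, a contradiction. Hence $R=K$, and Theorem~\ref{thm:ST} gives
\[
M(\G(O))=M(\G(K))=\St.\qedhere
\]
\end{proof}

\end{document}
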